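\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}
\newcommand{\s}{\mathcal S}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbf P}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sg}{sg}

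\begin{document}
\title{A classification of noncommutative de Finetti theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all de Finetti theorems which come from quantum partial injections acting on blocks of a spreadable sequence, in probability spaces with arbitrary states. These symmetries include quantum permutations, quantum increasing sequences and Liu's boolean quantum semigroups. One noncommutative symmetry forces the sequence to be ordered free, in the sense of Hasebe, with respect to two conditional expectations onto its tail algebra. Its remaining effect is recorded by two sets of words in two letters. The resulting list contains the free, boolean and monotone de Finetti theorems and infinitely many new ones. In particular, quantum spreadability is equivalent to conditional ordered freeness, and it does not imply freeness even for a faithful normal state. Finally, we show that commutative symmetries give no rule for mixed moments.
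\end{abstract}
\maketitle

\section{Introduction}

By the theorems of de Finetti and Ryll-Nardzewski, an infinite sequence of classical random variables is conditionally independent and identically distributed as soon as its law is invariant under permutations, or merely under passing to subsequences \cite{Ka}. The second property is called spreadability. For noncommuting variables, K\"ostler \cite{Ko} showed that these symmetries still give a factorization over the tail algebra, but no longer a rule for computing mixed moments. Such a rule requires a quantum symmetry. K\"ostler and Speicher \cite{KS} proved that Wang's quantum permutations \cite{Wa} characterize freeness over the tail. For tracial states, Curran \cite{Cu} reached the same conclusion from quantum increasing sequences.

In \cite{L1}, Liu asked what the de Finetti theorem should be when the state is not faithful. He allowed the columns of a quantum permutation to sum to less than one, and found that the resulting quantum semigroups characterize boolean independence. He later obtained a theorem for monotone independence \cite{L2}. Quantum permutations with arbitrary states were treated by Dykema, K\"ostler and Williams \cite{DKW}; see also \cite{DR} for recent work on the general theory. The de Finetti theorems of \cite{BCS,Ha,L3,L4} go in another direction: they use matrices of orthogonal or unitary type, which also restrict the law of each variable.

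The universal independences have been classified \cite{Sp,Mu}, but the symmetries which characterize independences have been found one at a time. The purpose of this paper is to give the complete list.

The quantum symmetries in \cite{KS,Cu,L1,L2} have a common form. There is a rectangular matrix $u$ of projections, mutually orthogonal in each row and in each column, and a unit vector $\xi$ fixed by the column sums. One replaces $x_i$ by $\sum_jx_j\otimes u_{j,i}$ and evaluates the second factor at $\xi$. We call any such pair $(u,\xi)$ a \emph{symmetry}, and we call it \emph{noncommutative} if two entries of $u$ fail to commute on $\xi$. A sequence is \emph{invariant} if its distribution is unchanged when the symmetry is applied anywhere along the sequence, to single variables or to consecutive blocks. We assume no comultiplication and no further relations.

A spreadable sequence has two conditional expectations $E^+,E^-$ onto a tail algebra $\T$, obtained by shifting to $+\infty$ and to $-\infty$. We call it \emph{ordered free} if, for $\e=\pm$,
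$$E^\e[a_d\cdots a_1]=0$$
whenever $a_k$ belongs to the algebra generated by $\T$ and $x_{i_k}$, $i_1\neq i_2\neq\cdots\neq i_d$, $E^\e[a_1]=0$, and
$$E^+[a_k]=0\ \text{ if } i_k>i_{k-1},\qquad E^-[a_k]=0\ \text{ if } i_k<i_{k-1}.$$
This is the operator valued form of a notion of Hasebe \cite{Has}. It determines all mixed moments from the conditional distributions of one variable.

The GNS space of an ordered free sequence $x$ is a Fock space. Its summands are indexed by sequences of indices, and depend only on their words of ascents $+$ and descents $-$. We obtain two sets of words. The set $Z(x)$ records where the next variable acts as zero, and $S(x)$ records where $E^+$ and $E^-$ agree. A family $\U$ of symmetries also gives two sets of words. The set $\Z(\U)$ records where an index can be lost, and $\s(\U)$ records where the order of two indices can be reversed. These last two sets are \emph{ideals}, that is, they are closed under inserting letters. See Definitions \ref{defects} and \ref{ZS}.

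\begin{theorem}\label{A}
Let $\U$ be a family of symmetries, at least one of which is noncommutative. Let $x=(x_i)_{i\in\N}$ be a bounded spreadable sequence of selfadjoint random variables, with respect to an arbitrary state. Then the following are equivalent:
\begin{itemize}
\item[a)] The sequence is invariant under every member of $\U$.
\item[b)] The sequence is ordered free, $\Z(\U)\subset Z(x)$ and $\s(\U)\subset S(x)$.
\end{itemize}
\end{theorem}

The hypothesis on $\U$ is necessary. There are two sequences which are invariant under all commutative symmetries and have the same conditional marginals, but different joint distributions (Proposition \ref{comm}).

We call the class of sequences in Theorem \ref{A} the \emph{de Finetti class} of $\U$. A pair of ideals $(\Z,\s)$ is \emph{saturated} if $\Z$ does not contain the empty word and, for all words $w,w'$,
\begin{itemize}
\item[(S1)] if $w{+}$ and $w{-}$ are both in $\Z$, then $w\in\s$;
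\item[(S2)] if $w\in\s$, then each of $\Z$, $\s$ contains both or neither of $w{+}w'$, $w{-}w'$.
\end{itemize}

\begin{theorem}\label{B}
Condition {\rm b)} defines a bijection between saturated pairs and de Finetti classes. There are countably infinitely many classes, and each is the class of a single symmetry. The classes of exchangeable sequences form one chain, indexed by $m\in\{1,2,\dots,\infty\}$. It starts with conditional boolean independence and ends with conditional freeness.
\end{theorem}

Here are some entries of the list.
\begin{center}
\begin{tabular}{l|l|l}
$\Z$&$\s$&independence over $\T$\\ \hline
no words&no words&ordered free\\
no words&all words&free\\
nonempty words&all words&boolean\\
words containing $-$&$\Z$&monotone\\
words containing $+$&$\Z$&antimonotone\\
words of length $\geq m$&all words&$m$-free \cite{Le}\\
words with a $+$ before a $-$&$\Z$&V-monotone \cite{Da}
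\end{tabular}
\end{center}
The first line answers Liu's question for Curran's symmetry: for arbitrary states, a sequence is quantum spreadable if and only if it is ordered free. We use this to show that the trace in Curran's theorem cannot be replaced by a faithful normal state.

We borrow three tools. Two-sided sequences and their two tails were used by Liu \cite{L2}. The iterated definition of the tail algebra follows \cite{DKW}. The extraction of a coefficient from sums of copies, in Section 6, is the cumulant construction of Hasebe--Saigo \cite{HS} and Hasebe--Lehner \cite{HL}. Our Fock space examples are in the spirit of the tree models of Jekel and Liu \cite{JL}.

Section 2 fixes notation, and Section 3 introduces the symmetries and their ideals. In Section 4 we study ordered freeness. In Section 5 we decide when an ordered free sequence is invariant. Section 6 proves that a noncommutative symmetry forces ordered freeness. Section 7 contains the proofs of the main theorems and the examples, and Section 8 treats commutative symmetries.

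\section{Preliminaries and Notation}

\subsection{Spreadable sequences}
Let $(x_i)_{i\in\N}$ be selfadjoint elements of a $W^*$-probability space $(\M,\phi)$, with $\sup_i\|x_i\|<\infty$. The state need not be faithful. The sequence is \emph{spreadable} if $\phi(x_{i_1}\cdots x_{i_d})$ depends only on the order type of $(i_1,\dots,i_d)$.

Order types then define a joint distribution for a family $(x_t)_{t\in\Q}$. Positivity and boundedness persist, because each inequality involves finitely many indices. We always work in the GNS representation $(H,\Omega)$ of this family, and we write $\phi$ for the vector state of $\Omega$. The group $G$ of order automorphisms of $\Q$ acts on $H$ by unitaries $U_g$ fixing $\Omega$. The automorphism $\alpha_g=\mathrm{Ad}\,U_g$ sends $x_t$ to $x_{g(t)}$. For $t\in\Q$, we write $\alpha_t$ when $g$ is the translation by $t$.

A vector or an operator is \emph{supported} on a finite set $F\subset\Q$ if it is fixed by every $g$ which fixes $F$ pointwise. Let $a$ be supported on $F$, and let $\eta,\eta'$ be supported on $F'$. Every increasing bijection between finite subsets of $\Q$ extends to an element of $G$. Hence $\langle\alpha_g(a)\eta,\eta'\rangle$ has the same value for all $g$ with $gF>F'$, and likewise for all $g$ with $gF<F'$. It follows that the limits
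$$E^\pm[a]=\text{WOT-}\lim_{t\to\pm\infty}\alpha_t(a)$$
exist and commute with $U_G$, and that
\begin{equation}\label{far}
\langle a\eta,\eta'\rangle=\langle E^+[a]\eta,\eta'\rangle\quad\text{if }F'<F.
\end{equation}
The maps $E^\pm$ are positive unital bimodule maps over the commutant $U_G'$. They satisfy $E^\pm\alpha_g=E^\pm$ and $\phi\circ E^\pm=\phi$. Every statement about $E^+$ has a mirror image for $E^-$.

\begin{definition}
The \emph{tail algebra} $\T$ is the smallest unital $*$-subalgebra of $U_G'$ such that $E^+$ and $E^-$ map the algebra $\A$ generated by $\T$ and all the $x_t$ into $\T$.
\end{definition}

For $I\subset\Q$, let $\A_I$ be the algebra generated by $\T$ and $\{x_t\mid t\in I\}$. Let $\A^0_I$ be its ideal generated by these $x_t$, so that $\A_I=\T+\A_I^0$. We put $\B=\A_{\{0\}}$ and $\B^0=\A^0_{\{0\}}$, and $a^t=\alpha_t(a)$ for $a\in\B$.

An element of $U_G'$ is determined by its coefficients on polynomial vectors supported in any fixed open interval. So \eqref{far}, applied with vectors supported far to the left, gives
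\begin{equation}\label{outer}
E^+[y'ay]=E^+\big[y'E^+[a]y\big]\qquad(a\in\A_I,\ y,y'\in\A_{I'},\ I'<I).
\end{equation}
For every $R>0$ we also have
\begin{equation}\label{tail}
\T\subset\{x_t\mid |t|>R\}''.
\end{equation}
Indeed, the intersection of the right hand side with $U_G'$ has the closure property which defines $\T$.

\subsection{Paths and words}
A \emph{word} is a finite, possibly empty, string of the letters $+$ and $-$. A \emph{subword} is obtained by deleting letters in arbitrary positions. Every ideal is generated by its minimal words, and by Higman's lemma \cite{Hi} these are finite in number.

A \emph{path} in an ordered set is a finite sequence $\bt=(t_1,\dots,t_d)$ with consecutive entries distinct. For $d\geq1$, its \emph{signature} $\sg(\bt)$ is the word formed by the signs of $t_2-t_1,\dots,t_d-t_{d-1}$. If a nonempty path is a subsequence of $\bt$, then its signature is a subword of $\sg(\bt)$.

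We write $\bt t$ for the path obtained by appending $t\neq t_d$. The \emph{last step} of $\bt t$ is the sign of $t-t_d$; by convention it is $+$ if $\bt$ is empty. For fixed $t$, the pairs $\{\bt,\bt t\}$ partition the set of all paths. Finally, $[n]=\{1,\dots,n\}$.

\section{Quantum partial injections}

\begin{definition}
A \emph{symmetry} $(u,\xi)$ consists of projections $u_{j,i}$, $j\in[N]$, $i\in[n]$, on a Hilbert space $K$, and a unit vector $\xi\in K$, such that
\begin{itemize}
\item $u_{j,i}u_{j',i}=0$ for $j\neq j'$, and $u_{j,i}u_{j,i'}=0$ for $i\neq i'$;
\item each column sum $c_i=\sum_ju_{j,i}$ fixes $\xi$.
\end{itemize}
It is \emph{commutative} if $u_{j,i}u_{l,k}\xi=u_{l,k}u_{j,i}\xi$ for all indices.
\end{definition}

Square matrices satisfying the first condition are the submagic matrices of Banica and Skalski \cite{BS}. For tuples $\bi,\bj$ of length $d$ we put
$$\xi_{\bj,\bi}=u_{j_d,i_d}\cdots u_{j_1,i_1}\xi .$$
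Then $\sum_\bj\|\xi_{\bj,\bi}\|^2\leq1$. If $\bi$ is a path, then $\xi_{\bj,\bi}=0$ unless $\bj$ is a path.

\begin{definition}\label{inv}
A sequence $(x_i)_{i\in\N}$ is \emph{invariant} under $(u,\xi)$ if the identities
\begin{equation}\label{inveq}
\phi(x_{i_d}\cdots x_{i_1})=\sum_{\bj}\phi(x_{j_d}\cdots x_{j_1})\langle\xi_{\bj,\bi},\xi\rangle
\end{equation}
hold for each of the matrices $1_L\oplus(u\otimes1_M)\oplus1_L$, where $L\geq0$ and $M\geq1$. The rows and columns of $u\otimes 1_M$ are ordered lexicographically, so that $u$ acts on consecutive blocks of length $M$.
\end{definition}

\begin{remark}\label{known}
The following families are closed under $u\mapsto1_L\oplus(u\otimes1_M)\oplus1_L$. For each of them, Definition \ref{inv} is therefore the usual invariance condition.
\begin{itemize}
\item[(1)] Quantum permutations: $N=n$ and all row and column sums are $1$.
\item[(2)] Quantum increasing sequences \cite{Cu}: $c_i=1$, and $u_{j,i}u_{j',i'}=0$ whenever $i<i'$ and $j\geq j'$. Invariance is called quantum spreadability.
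\item[(3)] Liu's semigroups \cite{L1}: all symmetries with $N=n$. The vector $\xi$ runs through the range of his invariant projection $\p$.
\end{itemize}
Each of these conditions implies spreadability, as one sees by taking $K=\C$.

The requirement $c_i\xi=\xi$ excludes only a trivial case. Without it, \eqref{inveq} gives $\phi(x_i^2)=\|c_i\xi\|^2\phi(x_i^2)$ for a spreadable sequence, and all moments vanish.
\end{remark}

\begin{definition}\label{defects}
Let $\bi i$ be a path of columns with $\bi$ nonempty. It \emph{leaks} if $c_i\xi_{\bj,\bi}\neq\xi_{\bj,\bi}$ for some $\bj$. It \emph{reverses} if $\xi_{\bj j,\bi i}\neq0$ for some path $\bj j$ whose last step is opposite to that of $\bi i$. We define two ideals:
\begin{itemize}
\item $\Z(u,\xi)$ is generated by the words $\sg(\bi i)$ such that $\bi i$ leaks;
\item $\s(u,\xi)$ is generated by the words $\sg(\bi)$ such that some $\bi i$ reverses.
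\end{itemize}
For a family $\U$, the ideals $\Z(\U)$ and $\s(\U)$ are the unions over its members.
\end{definition}

We now transfer the invariance condition to $\Q$. Let $R=\max(n,N)+1$. Let $D\subset\Q$ consist of the \emph{blocks} $(i,i+1)$, $i\in[n]$, and the \emph{spectators} $t$ with $|t|>R$. Define a matrix $v$ with column set $D$ by
$$v_{j+s,i+s}=u_{j,i}\quad(0<s<1),\qquad v_{t,t}=1\quad(|t|>R),$$
all other entries being zero. We use the notation $c_t$, $\xi_{\br,\bt}$ and the terms of Definition \ref{defects} for $v$ as well.

For a spreadable sequence, invariance says exactly that the operators
$$\tilde x_t=\sum_rx_r\otimes v_{r,t},\qquad t\in D,$$
have the same joint distribution at $\Omega\otimes\xi$ as the $x_t$ have at $\Omega$.

\begin{lemma}\label{V}
If $x$ is spreadable and invariant, then there is an isometry $V:\overline{\A_D\Omega}\to H\otimes K$ such that
$$V\Omega=\Omega\otimes\xi,\qquad Vx_t=\tilde x_tV\quad(t\in D),\qquad Vb=(b\otimes1)V\quad(b\in\T).$$
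Moreover, for $a\in\B^0$, $t\in D$, $y\in\A^0_{(0,1)}$ and $i\in[n]$,
$$Va^t=\Big(\sum_ra^r\otimes v_{r,t}\Big)V,\qquad V\alpha_i(y)=\Big(\sum_j\alpha_j(y)\otimes u_{j,i}\Big)V.$$
\end{lemma}
\begin{proof}
Equality of distributions defines $V$ on the cyclic subspace of $(x_t)_{t\in D}$. The relation $Vb=(b\otimes1)V$ holds for polynomials $b$ in the spectators, and it passes to bounded weak limits. By \eqref{tail}, the cyclic subspace is invariant under $\T$ and the relation holds on $\T$. The last two formulas follow for monomials from the orthogonality within a column.
\end{proof}

\begin{lemma}\label{inflate}
{\rm(1)} The signature of a leaking path for $v$ lies in $\Z(u,\xi)$. Every word in $\Z(u,\xi)$ has such a signature as a prefix.

{\rm(2)} $\s(u,\xi)$ is the set of words $\sg(\bt)$ such that some path $\bt t$ reverses for $v$.
\end{lemma}
\begin{proof}
Reduce a path in $D$ by deleting the spectators, replacing each entry by the number of its block, and deleting immediate repetitions. This does not change the collection of nonzero vectors $\xi_{\br,\bt}$, and it replaces the signature by a subword.

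Suppose $\bt t$ leaks. Then $t$ lies in a block $i$. Since $c_i\xi=\xi$ and $c_iu_{j,i}=u_{j,i}$, the reduction of $\bt$ is nonempty and does not end in $i$. So the reduction of $\bt t$ leaks for $u$.

Suppose $\bt t$ reverses. A step to or from a spectator keeps its sign, and so does a step inside a block. Hence the last two entries lie in distinct blocks, and the reduction reverses for $u$.

Conversely, let $\bi i$ leak or reverse for $u$, and let $w$ contain $\sg(\bi)$ as a subword. By making the additional steps inside the blocks, we find a path $\bt$ without spectators, with signature $w$ and reduction $\bi$. For $t$ in block $i$, the path $\bt t$ then leaks or reverses, respectively. Both assertions follow.
\end{proof}

The next construction shows that the two ideals can be prescribed.

\begin{lemma}\label{realize}
Let $\Z,\s$ be ideals, with the empty word not in $\Z$. There is a noncommutative symmetry with $\Z(u,\xi)=\Z$ and $\s(u,\xi)\subset\s$, such that $\s(u,\xi)$ contains each minimal word $w$ of $\s$ for which $w{+}$ and $w{-}$ are not both in $\Z$.
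\end{lemma}
\begin{proof}
Choose $n\geq2$ such that all minimal words of $\Z$ and $\s$ have length at most $n-2$. Every word of length at most $n-1$ is the signature of a path in $[n]$. Let $K$ have an orthonormal basis $(e_\bk)$ indexed by the paths in $[n]$. Put $\xi=e_\emptyset$ and $N=4n$.

For each path $\bk i$ with $\sg(\bk i)\notin\Z$, take the two rank one projections onto $e_\bk\pm e_{\bk i}$ and place them in column $i$, one in each of two rows:
\begin{itemize}
\item the \emph{outer} rows $i$ and $3n+i$, if $\bk$ is nonempty and $\sg(\bk)\in\s$;
\item the \emph{middle} rows $n+2i-1$ and $n+2i$, otherwise.
\end{itemize}
Let $u_{j,i}$ be the sum of the projections placed at $(j,i)$. The projections in a column are orthogonal, and each row is used by only one column. So $(u,\xi)$ is a symmetry.

The vector $\xi_{\bj,\bi}$ is a combination of vectors $e_\bk$ with $\bk$ a subsequence of $\bi$. If $\bi i$ leaks, then some subsequence of $\bi i$ therefore has its signature in $\Z$. If $\bi i$ reverses, then one of the last two rows is outer, so some subsequence of $\bi$ has its signature in $\s$. This gives $\Z(u,\xi)\subset\Z$ and $\s(u,\xi)\subset\s$.

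If $\sg(\bi)\notin\Z$, then $e_\bi$ is a combination of the $\xi_{\bj,\bi}$: take the difference of two entries at each step. If $\sg(\bi i)$ is minimal in $\Z$, then $c_ie_\bi=0$, so $\bi i$ leaks. Now let $\sg(\bi)$ be minimal in $\s$ and $\sg(\bi i)\notin\Z$. Then $e_\bi$ is obtained using middle rows only, and neither outer entry of column $i$ kills $e_\bi$. So $\bi i$ reverses.

Finally, let $g_i$ be the difference of the middle entries of column $i$, so that $g_i\xi=\pm e_{(i)}$. If ${+}\notin\Z$, some $u_{j,2}g_1\xi$ has a component along $e_{(1,2)}$, whereas $g_1u_{j,2}\xi$ has none. If ${+}\in\Z$, then $c_2g_1\xi=0\neq g_1c_2\xi$. In both cases the symmetry is noncommutative.
\end{proof}

\section{Ordered freeness}

\begin{definition}
Let $I_1\neq I_2\neq\cdots\neq I_d$ be intervals of $\Q$, any two of which are equal or disjoint. Let $a_k\in\A_{I_k}$ and $\e=\pm$. The product $a_d\cdots a_1$ is \emph{$\e$-centered} if $E^\e[a_1]=0$ and, for $k\geq2$,
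$$E^+[a_k]=0\ \text{ if }I_k>I_{k-1},\qquad E^-[a_k]=0\ \text{ if }I_k<I_{k-1}.$$
A spreadable sequence is \emph{ordered free} if $E^\e$ vanishes on all $\e$-centered products whose intervals are points, for $\e=\pm$.
\end{definition}

By centering the factors from right to left, one writes any element of $\A$ as an element of $\T$ plus a sum of such products. Thus the restrictions of $E^\pm$ to $\B$, together with $\phi|_\T$, determine the joint distribution of an ordered free sequence. If $E^+=E^-$ on $\B$, then ordered freeness is freeness with amalgamation over $\T$.

Let $x$ be ordered free. Define $\T$-invariant subspaces of $H$, indexed by the paths in $\Q$, by
$$H_\emptyset=\T\Omega,\qquad H_{\bt t}=\mathrm{span}\{a^t\eta\mid\eta\in H_\bt,\ a\in\B,\ E^\e[a]=0\},$$
where $\e$ is the last step of $\bt t$. Then $H_\bt+H_{\bt t}$ is the span of $\A_{\{t\}}H_\bt$, so it is invariant under $\A_{\{t\}}$. It follows that the spaces $H_\bt$ span $\A\Omega$.

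\begin{lemma}\label{orth}
The spaces $H_\bt$ are mutually orthogonal. Consequently, if $\e$ is the last step of $\bt t$, then
\begin{equation}\label{compress}
\langle a^t\eta,\eta'\rangle=\langle E^\e[a]\eta,\eta'\rangle\qquad(a\in\B,\ \eta,\eta'\in H_\bt).
\end{equation}
\end{lemma}
\begin{proof}
Ordered freeness gives $H_\emptyset\perp H_\bt$ for $\bt\neq\emptyset$. Suppose that $H_\bs$ is orthogonal to all the other spaces. Let $a^s\zeta$ be a generator of $H_{\bs s}$, and let $\eta\in H_\bt$ with $\bt\neq\bs s$. The path $\bt$ belongs to one pair $\{\br,\br s\}$, and $(a^*)^s\eta\in H_\br+H_{\br s}$. If $\br\neq\bs$, this vector is orthogonal to $\zeta$. If $\br=\bs$, then $\bt=\bs$ and $(a^*)^s\eta\in H_{\bs s}$, so it is again orthogonal to $\zeta$. Hence $\eta\perp a^s\zeta$, and we conclude by induction on the length.
\end{proof}

\begin{lemma}\label{transport}
Let $T:H_\bt\to H_\br$ be a $\T$-linear isometry. Let $\e,\delta$ be the last steps of $\bt t$ and $\br r$, and suppose $E^\e[a]=E^\delta[a]$ on $H_\bt$ for all $a\in\B$. Then $T$ extends to an isometry
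$$\hat T:H_\bt\oplus H_{\bt t}\to H_\br\oplus H_{\br r}$$
which maps $H_{\bt t}$ into $H_{\br r}$ and satisfies $\hat Ta^t=a^r\hat T$ for $a\in\B$.
\end{lemma}
\begin{proof}
By \eqref{compress}, for $a,b\in\B$ and $\eta,\eta'\in H_\bt$,
$$\langle a^rT\eta,b^rT\eta'\rangle=\langle E^\delta[b^*a]\eta,\eta'\rangle=\langle a^t\eta,b^t\eta'\rangle.$$
So $\hat Ta^t\eta=a^rT\eta$ defines an isometry. If $E^\e[a]=0$, then $E^\delta[a]T\eta=0$, and hence $a^rT\eta\in H_{\br r}$.
\end{proof}

In particular, if $\bt$ and $\br$ have the same signature, there are $\T$-linear isometries between $H_\bt$ and $H_\br$ in both directions. This justifies the following definition.

\begin{definition}\label{ZS}
Let $w$ be a word and let $\bt$ be any path with signature $w$.
\begin{itemize}
\item $w\e\in Z(x)$ if $E^\e[x_0^2]$ vanishes on $H_\bt$. The empty word is not in $Z(x)$.
\item $w\in S(x)$ if $E^+[a]=E^-[a]$ on $H_\bt$ for all $a\in\B$.
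\end{itemize}
\end{definition}

By \eqref{compress}, the word $\sg(\bt t)=w\e$ is in $Z(x)$ if and only if $x_tH_\bt=0$. In that case $E^\e[\B^0]$ vanishes on $H_\bt$, and $H_{\bt t}=0$. So $Z(x)$ is closed under appending letters on the right.

\begin{lemma}\label{sat}
The largest ideals contained in $Z(x)$ and in $S(x)$ form a saturated pair.
\end{lemma}
\begin{proof}
The sets $Z(x),S(x)$ satisfy (S1), since $E^+$ and $E^-$ agree on $\T$. They satisfy (S2) by Lemma \ref{transport}: if $w\in S(x)$, then the spaces with signatures $w{+}w'$ and $w{-}w'$ embed in each other as $\T$-modules. For $Z(x)$ and empty $w'$, property (S2) is immediate from the definition.

A word contains $w\e w'$ as a subword exactly when it has the form $w_1\e w_1'$, where $w_1$ contains $w$ and $w_1'$ contains $w'$. Hence both properties pass to the largest ideals.
\end{proof}

We turn to examples. Let $(X_w)$ be a bounded family of selfadjoint $2\times2$ matrices, indexed by words. Take a Hilbert space with an orthonormal basis $(e_\bt)$ indexed by the paths in $\Q$. Let $x_t$ act on each pair $(e_\bt,e_{\bt t})$ by $X_{\sg(\bt t)}$, and let $\Omega=e_\emptyset$. We call this a \emph{path model}. It is spreadable, because $G$ acts on paths and preserves signatures. The cyclic subspace of $\Omega$ is spanned by some of the $e_\bt$, and we restrict to it.

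\begin{lemma}\label{model}
Every path model is ordered free. For each saturated pair $(\Z,\s)$ there is a path model with $Z(x)=\Z$ and $S(x)=\s$.
\end{lemma}
\begin{proof}
Let $\s$ be a set of words, possibly empty, such that $X_{w+w'}=X_{w-w'}$ for all $w\in\s$ and all $w'$. Let $\CC$ be the algebra of bounded diagonal operators whose eigenvalue at a nonempty path is a function $f$ of its signature, with $f(w{+}w')=f(w{-}w')$ for $w\in\s$.

Let $a$ be a polynomial in $x_0$ and $\CC$. Then $E^\e[a]$ is diagonal. Its eigenvalue at $\bt$ is $\langle\alpha_t(a)e_\bt,e_\bt\rangle$ for any $t$ such that $\bt t$ has last step $\e$, and for any $t$ at all if $\bt$ is empty. For $\sg(\bt)=w$, this is a fixed polynomial in the numbers $f(w)$, $f(w\e)$ and the entries of $X_{w\e}$. Therefore $E^\e[a]\in\CC$, and $E^+[a]e_\bt=E^-[a]e_\bt$ if $w\in\s$.

Consider an $\e$-centered product of translates of such polynomials, and translate it far in the direction $\e$. It sends $e_\bt$ to a multiple of the basis vector obtained by appending the translated indices to $\bt$. So $E^\e$ of the product is zero. By centering, $E^\pm$ map the algebra generated by $\CC$ and the $x_t$ into $\CC$. Hence $\T\subset\CC$, the sequence is ordered free, and $\s\subset S(x)$.

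Given a saturated pair, take $X_w=\lambda_w\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Here $\lambda_w=0$ for $w\in\Z$, $\lambda_{w+}=2$ if $w\notin\s$ and $w{+}\notin\Z$, and all other values are $1$. By (S2), $\lambda_{w+w'}=\lambda_{w-w'}$ for $w\in\s$.

For $\sg(\bt)=w$ we have $H_\bt=0$ if $w\in\Z$. Otherwise $H_\bt=\C e_\bt$, and $E^\e[x_0^2]$ acts on it by $\lambda_{w\e}^2$. So $Z(x)=\Z$. If $w\notin\s$, then (S1) gives $w\notin\Z$ and $\lambda_{w+}\neq\lambda_{w-}$, so $w\notin S(x)$.
\end{proof}

\section{Invariance of ordered free random variables}

In this section the symmetry may be commutative or not.

\begin{theorem}\label{crit}
An ordered free sequence $x$ is invariant under $(u,\xi)$ if and only if $\Z(u,\xi)\subset Z(x)$ and $\s(u,\xi)\subset S(x)$.
\end{theorem}
\begin{proof}
Call a path $\bt t$ in $D$ \emph{harmless} if both of the following hold:
\begin{itemize}
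\item if it leaks, then $\sg(\bt t)\in Z(x)$;
\item if it reverses, then $\sg(\bt)\in S(x)$.
\end{itemize}
Paths of length one are harmless. By Lemma \ref{inflate}, the two inclusions hold if and only if all paths in $D$ are harmless.

Suppose that $\bt$ and all its initial segments are harmless. For each $\br$ with $\xi_{\br,\bt}\neq0$, repeated use of Lemma \ref{transport} gives a $\T$-linear isometry $T_{\br,\bt}:H_\bt\to H_\br$, starting from the identity of $H_\emptyset$. Put
$$V_0\eta=\sum_\br T_{\br,\bt}\eta\otimes\xi_{\br,\bt},\qquad\eta\in H_\bt.$$
Then $V_0b=(b\otimes1)V_0$ for $b\in\T$. If $\bt t$ is also harmless, we claim that
\begin{equation}\label{intertwine}
\tilde x_tV_0=V_0x_t\quad\text{on }H_\bt\oplus H_{\bt t}.
\end{equation}
Indeed, for $\eta=\eta'+\eta''$ in this direct sum,
$$V_0\eta=\sum_{\br,r}(T_{\br,\bt}\eta'+T_{\br r,\bt t}\eta'')\otimes v_{r,t}\xi_{\br,\bt}+\sum_\br T_{\br,\bt}\eta'\otimes(1-c_t)\xi_{\br,\bt}.$$
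The operator $\tilde x_t$ kills the second sum and acts as $x_r\otimes1$ on each term of the first. By Lemma \ref{transport}, $\tilde x_tV_0\eta$ is the first sum with $x_t\eta$ in place of $\eta$. If $\bt t$ does not leak, this is $V_0x_t\eta$. If it leaks, then $x_t\eta=0$ and both sides of \eqref{intertwine} vanish.

Assume that all paths are harmless. Then $V_0$ is defined on $\A_D\Omega$, it intertwines $x_t$ with $\tilde x_t$, and $V_0\Omega=\Omega\otimes\xi$. By Lemma \ref{orth}, $\langle V_0\eta,\Omega\otimes\xi\rangle=\langle\eta,\Omega\rangle$. So the sequence is invariant.

Conversely, assume invariance and let $V$ be as in Lemma \ref{V}. We show by induction on the length that each path $\bt t$ is harmless. We may assume $\bt\neq\emptyset$ and $H_\bt\neq0$. We have $V=V_0$ on $H_\emptyset$. Applying \eqref{intertwine} along $\bt$, we get $V=V_0$ on $H_\bt$. In particular $\sum_\br\|\xi_{\br,\bt}\|^2=1$.

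Let $\e$ be the last step of $\bt t$. Let $\beta$ be the sum of $\|\xi_{\br r,\bt t}\|^2$ over the paths $\br r$ with last step $-\e$, and let $\gamma=\sum_\br\|(1-c_t)\xi_{\br,\bt}\|^2$. The path $\bt t$ reverses if and only if $\beta>0$, and it leaks if and only if $\gamma>0$. For $a\in\B^0$ and $\eta,\eta'\in H_\bt$, Lemma \ref{V} gives
$$\langle a^t\eta,\eta'\rangle=\sum_{\br,\br',r}\langle a^rT_{\br,\bt}\eta,T_{\br',\bt}\eta'\rangle\,\langle v_{r,t}\xi_{\br,\bt},\xi_{\br',\bt}\rangle .$$
In a nonzero term $\br r$ is a path, so $\br'=\br$ by Lemma \ref{orth}. Using \eqref{compress}, we obtain
\begin{equation}\label{balance}
(\beta+\gamma)E^\e[a]=\beta E^{-\e}[a]\quad\text{on }H_\bt,\qquad a\in\B^0.
\end{equation}
If $\gamma=0$, this shows that $\bt t$ is harmless.

Suppose $\gamma>0$. Let $h_\pm$ be the restriction of $E^\pm[x_0^2]$ to $H_\bt$, and let $\lambda=\beta/(\beta+\gamma)<1$. Then $h_\e=\lambda h_{-\e}$. The point $t$ lies in a block. Choose a small rational $s>0$, so that $t+s$ lies in the same block and adding $s$ to the final entry changes the last step neither of $\bt t$ nor of the finitely many paths $\br r$ above. By Lemma \ref{orth},
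$$\langle x_t^2\eta,x_{t+s}^2\eta'\rangle=\langle h_\e^2\eta,\eta'\rangle.$$
Under $V$, the operator $x_{t+s}^2x_t^2$ becomes $\sum_rx_{r+s}^2x_r^2\otimes v_{r,t}$. So the computation which gave \eqref{balance} now gives $h_\e^2=\lambda h_{-\e}^2$. Therefore
$$h_\e^2=\lambda^2h_{-\e}^2=\lambda h_\e^2,$$
and $h_\e=0$. Thus $\sg(\bt t)\in Z(x)$. If also $\beta>0$, then $h_{-\e}=0$, and $\sg(\bt)\in S(x)$. Hence $\bt t$ is harmless.
\end{proof}

\section{The tail algebra under a noncommutative symmetry}

Throughout this section, $x$ is spreadable and invariant under a noncommutative symmetry $(u,\xi)$. Fix two columns $p_j=u_{j,i}$ and $q_k=u_{k,i'}$ whose entries do not all commute on $\xi$.

\begin{lemma}\label{contract}
For $d\geq4$ we have
$$\sum_{j,k}\big|\langle\underbrace{\cdots q_kp_jq_kp_j}_{d\text{ factors}}\xi,\xi\rangle\big|<1,$$
and the same holds with the two columns interchanged.
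\end{lemma}
\begin{proof}
Write the product as $P_d\cdots P_1$. Since $d-1\geq3$,
$$|\langle P_d\cdots P_1\xi,\xi\rangle|=|\langle P_{d-1}\cdots P_1\xi,P_{d-1}P_d\xi\rangle|\leq\|p_jq_kp_j\xi\|\,\|P_{d-1}P_d\xi\|.$$
By the Cauchy--Schwarz inequality, it suffices to show that $\sum_{j,k}\|p_jq_kp_j\xi\|^2<1$. If this fails, then $p_jq_kp_j\xi=q_kp_j\xi$ for all $j,k$, because $\sum_{j,k}\|q_kp_j\xi\|^2\leq1$. But then
$$p_jq_k\xi=\sum_lp_jq_kp_l\xi=q_kp_j\xi$$
for all $j,k$, a contradiction.
\end{proof}

Choose $g_1,g_2,\ldots\in G$ mapping $(0,1)$ into itself, with $g_1(0,1)<g_2(0,1)<\cdots$. For $a\in\A_{(0,1)}$ put $a^{j,s}=\alpha_j\alpha_{g_s}(a)$. Fix $\e$ and $a_1,\dots,a_d\in\A_{(0,1)}$. For $\bj\in\N^d$ and $M\in\N$, let
$$F_\bj(M)=\sum_{\bs\in[M]^d}E^\e\big[a_d^{j_d,s_d}\cdots a_1^{j_1,s_1}\big].$$
For fixed $\bj$, a summand depends only on the order type of $\bs$ on each level set of $\bj$. An order type with $l$ values is realized in $\binom Ml$ ways. Hence $F_\bj$ is a polynomial in $M$ with coefficients in $\T$, and \emph{it is divisible by $M^r$ if $\bj$ takes $r$ values}.

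Let $\kappa_+$ and $\kappa_-$ be the coefficients of $M^2$ in $F_{(1,2,1,2,\dots)}$ and $F_{(2,1,2,1,\dots)}$, respectively.

\begin{lemma}\label{cumulant}
If $d\geq4$, then $\kappa_+=\kappa_-=0$.
\end{lemma}
\begin{proof}
Suppose some $a_k$ is in $\T$. The sum over $s_k$ then gives a factor $M$, and the remaining positions still carry both values $1$ and $2$. So the two polynomials are divisible by $M^3$. By multilinearity, we may therefore assume that all $a_k$ lie in $\A^0_{(0,1)}$.

Apply Lemma \ref{V} between polynomial vectors in the spectators on the side $-\e$. For such a vector, $V\zeta=\zeta\otimes\xi$. By \eqref{far} or its mirror image, we get
$$F_\bi(M)=\sum_\bj F_\bj(M)\langle\xi_{\bj,\bi},\xi\rangle .$$
Take $\bi=(i,i',i,\dots)$ and $\bi=(i',i,i',\dots)$, and compare the coefficients of $M^2$. On the left we obtain $\kappa_+$ and $\kappa_-$, in some order. On the right, only paths $\bj$ with two values contribute. These have the form $(j,k,j,\dots)$, and each gives $\kappa_+$ or $\kappa_-$. By Lemma \ref{contract},
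$$\max(\|\kappa_+\|,\|\kappa_-\|)\leq\theta\max(\|\kappa_+\|,\|\kappa_-\|)$$
for some $\theta<1$.
\end{proof}

\begin{theorem}\label{ofree}
For $\e=\pm$, the map $E^\e$ vanishes on every $\e$-centered product. In particular, $x$ is ordered free.
\end{theorem}
\begin{proof}
We use induction on the length $d$ of the product $W=a_d\cdots a_1$, for both signs at once. The case $d=1$ holds by definition.

\emph{Case 1: at least three distinct intervals occur.} Some adjacent pair $I_k,I_{k+1}$ then misses the lowest or the highest interval. Cut $\Q$ into two half-lines which separate that extreme interval from the others. Group the factors into maximal runs in the same half-line, so that $W=W_r\cdots W_1$ with $2\leq r<d$.

Each $W_l$ has length less than $d$. The run $W_1$ is $\e$-centered. For $l\geq2$, the run $W_l$ is $+$-centered if it lies in the upper half-line, and $-$-centered if it lies in the lower one. By induction, the corresponding expectations of the $W_l$ vanish. Hence $W_r\cdots W_1$ is an $\e$-centered product of length $r$, and $E^\e[W]=0$ by induction.

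\emph{Case 2: two intervals occur and $d\geq4$.} After applying an element of $G$ and renaming the factors, we may write $W=a_d^{j_d,1}\cdots a_1^{j_1,1}$, where $\bj$ alternates between $1$ and $2$. Every product in the sum $F_\bj(M)$ is $\e$-centered. By Case 1, it contributes zero unless $\bs$ is constant on the odd positions and constant on the even positions. Thus $F_\bj(M)=M^2E^\e[W]$, and Lemma \ref{cumulant} gives $E^\e[W]=0$.

\emph{Case 3: two intervals occur and $d\leq3$.} We treat $\e=+$; the other sign is the mirror image. Suppose first that $d=2$, or that $d=3$ and $I_2>I_1$. Then the upper interval carries a single factor, which is killed by $E^+$, and \eqref{outer} applies.

There remains the situation
$$I_2<I_1=I_3,\qquad E^+[a_1]=E^-[a_2]=E^+[a_3]=0.$$
By shrinking $I_2$ if necessary, we can choose an open interval $I<I_2$. By \eqref{far}, we must show that
$$\delta=\phi(y'a_3a_2a_1y)$$
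is zero for all $y,y'\in\A_I$. If $y$ or $y'$ is in $\T$, then the mirror image of \eqref{outer} lets us replace the other one, and then $a_2$, by its image under $E^-$. This gives $\delta=0$. So we may assume $E^-[y]=E^-[y']=0$.

Move all supports into $(0,1)$, and form $\phi(F_{(1,2,1,2,1)}(M))$ for the five factors $y,a_1,a_2,a_3,y'$. If $s_2\neq s_4$, then one of $a_1,a_3$ lies strictly above all the other factors, and the summand vanishes by \eqref{outer}. Unless $s_1=s_5\leq s_3$, one of $y,a_2,y'$ lies strictly below all the other factors, and the summand vanishes by the mirror image of \eqref{outer}. Each remaining summand equals $\delta$. Therefore
$$\phi(F_{(1,2,1,2,1)}(M))=\frac{M^2(M+1)}2\,\delta,$$
and Lemma \ref{cumulant} gives $\delta=0$.
\end{proof}

\section{Main theorems and examples}

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{A}]
a)$\Rightarrow$b): The sequence is ordered free by Theorem \ref{ofree}. The inclusions follow from Theorem \ref{crit}, applied to each member of $\U$.

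b)$\Rightarrow$a): This is the other direction of Theorem \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\Z,\s$ be ideals with the empty word not in $\Z$. Write $\CC(\Z,\s)$ for the class of ordered free sequences with $\Z\subset Z(x)$ and $\s\subset S(x)$.

The pair (nonempty words, all words) is saturated, and intersections of saturated pairs are saturated. So there is a smallest saturated pair containing $(\Z,\s)$, which we call its saturation. By Lemma \ref{sat}, it defines the same class. By Theorem \ref{A}, every de Finetti class therefore comes from a saturated pair. By Lemma \ref{model}, distinct saturated pairs give distinct classes.

Given a saturated pair, take the symmetry of Lemma \ref{realize}. By (S1), the saturation of $(\Z(u,\xi),\s(u,\xi))$ is the given pair. So $\CC(\Z,\s)$ is the de Finetti class of this single symmetry. Since ideals are finitely generated, there are countably many classes.

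Suppose that the empty word is not in $\s$. The path model of Lemma \ref{model} then has
$$\phi(x_1x_2^2x_1)=\lambda_+^2\neq\lambda_-^2=\phi(x_2x_1^2x_2),$$
so the class contains a sequence which is not exchangeable.

Suppose that the empty word is in $\s$. Then $\s$ consists of all words. The operators $E^+[a]$ and $E^-[a]$ always agree on $H_\emptyset$, whose vectors are fixed by $G$. So $E^+=E^-$ on $\B$. The sequences in the class are thus identically distributed and free over $\T$, and hence exchangeable. By (S2), membership in $\Z$ depends only on length. So $\Z$ is the set of words of length at least $m$, for some $1\leq m\leq\infty$, and all these pairs are saturated. For $m=\infty$ there is no further condition.

For $m=1$, we have $x_tH_{(s)}=0$ for $s\neq t$, and $H_\bt=0$ for paths of length at least two. Let $P$ be the projection onto $\overline{H_\emptyset}$. Then $E^\pm[y]=PyP$ for $y\in\A^0_\Q$, and $a^tb^s=a^tPb^s$ for $a,b\in\B^0$ and $s\neq t$. Hence
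$$E^\pm[a_d^{t_d}\cdots a_1^{t_1}]=E^\pm[a_d]\cdots E^\pm[a_1]$$
for every path $\bt$ and all $a_k\in\B^0$. This is conditional boolean independence.
\end{proof}

\subsection{Examples}

\begin{corollary}\label{curran}
A bounded selfadjoint sequence, with respect to an arbitrary state, is quantum spreadable if and only if it is spreadable and ordered free.
\end{corollary}
\begin{proof}
A quantum increasing sequence neither leaks nor reverses. Lemma \ref{realize}, with both ideals empty, produces a noncommutative one. Apply Theorem \ref{A} and Remark \ref{known}.
\end{proof}

\noindent{\bf The exchangeable chain.} Let $B_s^{(m)}(n)$ be the universal unital $C^*$-algebra generated by an $n\times n$ submagic matrix $u$ and a projection $\p$, subject to
$$c_iy\p=y\p\quad\text{for all }i\text{ and all products }y\text{ of fewer than }m\text{ entries}.$$
The formulas $\Delta u_{j,i}=\sum_ku_{j,k}\otimes u_{k,i}$ and $\Delta\p=\p\otimes\p$ respect the relations, since $\Delta c_i=\sum_kc_k\otimes u_{k,i}$. So we have a quantum semigroup. For $m=1$ it is Liu's $B_s(n)$. The family $\U_m$ of its representations, for all $n$ and with $\xi$ in the range of $\p$, is closed under the operations of Definition \ref{inv}.

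\begin{corollary}
The de Finetti class of $\U_m$ is the $m$-th class of the chain. It consists of the spreadable sequences with $E^+=E^-$ which are free over $\T$ and satisfy $x_tH_\bt=0$ for all paths $\bt t$ of length $m+1$.
\end{corollary}
\begin{proof}
A transposition reverses a path of length two, so $\s(\U_m)$ consists of all words. The relations exclude words of length less than $m$ from $\Z(\U_m)$.

Apply Lemma \ref{realize} with $\s$ empty and $\Z$ the set of words of length at least $m$. Each column has two nonzero entries $p_i,p_i'$. The block diagonal matrix with blocks $\left(\begin{smallmatrix}p_i&p_i'\\p_i'&p_i\end{smallmatrix}\right)$ is a noncommutative member of $\U_m$, and it has a leaking path of length $m+1$.
\end{proof}

The surviving paths are those of Lenczewski's $m$-free product \cite{Le}. The theorems of \cite{L1} and \cite{KS} describe the two ends of this chain.

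\medskip
\noindent{\bf Ordered classes.} Let $\Z=\s$ be the set of words containing $-$. Then $x_tH_\bt=0$ whenever $t$ is below the last entry of $\bt$. For $a,b,b'\in\B^0$ and $s<t>s'$, the range of $(b')^{s'}$ involves only the empty path and paths ending below $t$. The operator $a^t-E^+[a]$ sends these to paths ending in $t$, which $b^s$ kills. Hence
$$b^sa^t(b')^{s'}=b^sE^+[a](b')^{s'}.$$
This is the rule of conditional monotone independence, which appears in \cite{L2}.

If $\Z=\s$ is generated by $+-$, then the surviving paths first decrease and then increase, as in Dacko's V-monotone independence \cite{Da}. More generally, forbidding any set of nonempty subwords leads to a de Finetti class.

\subsection{On faithful states}

For a trace, the list collapses to two entries.

\begin{proposition}
In Theorem \ref{A}, suppose that $\phi$ is tracial and that {\rm a)} holds. Then $E^+=E^-$ and the sequence is free over $\T$. If $\Z(\U)$ is nonempty, then all the $x_t$ are equal.
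\end{proposition}
\begin{proof}
The trace vector $\Omega$ is separating for $\A$, and $E^+[a]\Omega=E^-[a]\Omega$. So $E^+=E^-=E$. Put $z=x_0-E[x_0]$ and $\sigma(b)=E[zbz]$. By traciality, $\sigma$ is a symmetric operator on $\T$ for the inner product given by $\phi$. If $\Z(\U)$ is nonempty, then $H_\bt=0$ for a path of some length $d$, and
$$\phi(\sigma^d(1))=\|z^{t_d}\cdots z^{t_1}\Omega\|^2=0.$$
Thus $\sigma^d(1)=0$. Since $\sigma$ is symmetric, $\sigma(1)=0$, and so $z=0$.
\end{proof}

Faithfulness on the algebra of the original one-sided sequence does not have this effect.

\begin{proposition}
There is a quantum spreadable sequence of projections $(x_i)_{i\in\N}$, in a von Neumann algebra with a faithful normal state, which is not exchangeable. In particular, it is not free and identically distributed for any state preserving conditional expectation.
\end{proposition}
\begin{proof}
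Let $0<\theta_+<\theta_-<\pi/2$, and let $P_\pm$ be the projection onto $(\cos\theta_\pm,\sin\theta_\pm)$. Take the path model with $X_w=P_-$ if $w$ ends in $-$, and $X_w=P_+$ otherwise. It is quantum spreadable by Lemma \ref{model} and Corollary \ref{curran}. It is not exchangeable, since $(x_i-\phi(x_i))\Omega=\cos\theta_+\sin\theta_+\,e_{(i)}$ and
$$\langle x_2e_{(1)},e_{(1)}\rangle=\cos^2\theta_+\neq\cos^2\theta_-=\langle x_1e_{(2)},e_{(2)}\rangle.$$

Let $L_k$ and $L_{k,n}$ be the closed spans of the paths in $\{k,k+1,\dots\}$ and in $\{k,\dots,n\}$. Let $\M_k$ be the von Neumann algebra generated on $L_k$ by the $x_i$ with $i\geq k$. We prove that $L_{k,n}\subset\overline{\M_k'\Omega}$, by downward induction from the trivial case $k=n+1$.

Cutting a path at its entries $k$ identifies $L_k$ with the free product of the pointed Hilbert spaces $\C^2=L_{k,k}$ and $L_{k+1}$. Let $\ell$ and $\rho$ be the actions of the two factors at the end and at the beginning of a path \cite{VDN}. The operators $\ell(a)$ and $\rho(b)$ commute if $a,b$ act on different factors. If they act on the same factor, then they restrict to $a,b$ on it and commute on its orthogonal complement.

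For $i>k$ we have $x_i=\ell(x_i)$. The operator $x_k$ equals $P_+$ on $\C^2$ and $\ell(P_-)$ on the complement. Let $O$ be a rotation with $OP_+O^*=P_-$. Conjugation by $\rho(O)$ carries $\M_k$ to the algebra generated by $\ell(P_-)$ and $\ell(\M_{k+1})$. The commutant of this algebra contains $\rho(P_-)$ and $\rho(\M_{k+1}')$.

The vector $O\Omega$ is cyclic for $P_-$ in $\C^2$. By the induction hypothesis, its closed orbit under this commutant contains the free product of $\C^2$ and $L_{k+1,n}$, which is $L_{k,n}$. Since $\rho(O)$ preserves $L_{k,n}$, the induction is complete. Thus $\Omega$ is cyclic for $\M_1'$, and $\phi$ is faithful on $\M_1$.
\end{proof}

\section{Commutative symmetries}

It remains to see that the symmetries excluded from Theorem \ref{A} give no rule for mixed moments.

\begin{proposition}\label{comm}
There are two exchangeable sequences, each invariant under every commutative symmetry, which have isomorphic conditional marginals $(\B,\T,E^\pm,\phi,x_0)$ and different joint distributions.
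\end{proposition}
\begin{proof}
Let $\sigma=\pm1$. Take an orthonormal basis $e_\emptyset$, $e_t$, $e_{st}$, with $s<t$ in $\Q$, and put $e_{ts}=\sigma e_{st}$ and $\Omega=e_\emptyset$. Let $x_t$ interchange $e_\emptyset$ with $e_t$, interchange $e_s$ with $e_{ts}$ for $s\neq t$, and kill $e_{ss'}$ for $t\notin\{s,s'\}$. This family is exchangeable, and
$$\phi(x_1x_2x_1x_2)=\sigma.$$

Let $Q_0,Q_1,Q_2$ be the projections onto the three levels. A polynomial in the $Q_k$ and some of the $x_t$ does not alter the other indices of a basis vector. So its images under $E^\pm$ lie in the span of the $Q_k$. Since $E^\pm[x_0^2]=Q_0+Q_1$ and $E^\pm[x_0Q_2x_0]=Q_1$, this span is $\T$. The algebra $\B$ acts on $(e_\emptyset,e_0)$, on $(e_s,e_{0s})$ and on $e_{ss'}$, for $s,s'\neq0$, by matrices independent of $\sigma$. The maps $E^\pm$ take their upper left entries. So the conditional marginals do not depend on $\sigma$.

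Let $(u,\xi)$ be commutative. The entries of $v$ also commute on $\xi$, so the formulas
$$Ve_\emptyset=e_\emptyset\otimes\xi,\qquad Ve_t=\sum_re_r\otimes v_{r,t}\xi,\qquad Ve_{ts}=\sum_{r\neq r'}e_{rr'}\otimes v_{r,t}v_{r',s}\xi$$
are consistent for distinct $s,t\in D$. Clearly $\tilde x_t$ interchanges $Ve_\emptyset$ with $Ve_t$. It interchanges $Ve_s$ with $Ve_{ts}$, by the orthogonality in rows and because $c_tv_{r',s}\xi=v_{r',s}\xi$. It kills $Ve_{ss'}$ for $t\notin\{s,s'\}$, because $v_{r,t}v_{r',s}v_{r'',s'}\xi=0$ when $r\in\{r',r''\}$.

Thus $\tilde x_tV=Vx_t$. Since $\langle V\eta,\Omega\otimes\xi\rangle=\langle\eta,\Omega\rangle$, both sequences are invariant.
\end{proof}

\end{document}
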